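\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\bW}{\mathbb W}
\newcommand{\DY}{\mathcal DY_\hbar}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\hh}{\tfrac{\hbar}{2}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Bosonic representations and Weyl modules]{Bosonic representations of the Yangian double as a model for Weyl modules}
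\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the restriction to the Yangian of Iohara's level $1$ Fock representations, for every non-zero complex $\hbar$. For simply laced $\g$, the completed Fock space contains every local Weyl module exactly once, generated by an explicit coherent state. Its polynomial dual is filtered by the global Weyl modules, each occurring once. We prove the corresponding statements for every simple $\g$ and every positive integral level, where the multiplicities are the level restricted Kostka numbers. A model with multiplicity one exists only in the simply laced case.
\end{abstract}
\maketitle

\section{Introduction}

The centrally extended Yangian double $\DY(\g)$ is the rational counterpart of the quantum affine algebra, and one motivation for it is the infinite XXX chain. Its representation theory has two sides. At level $0$ there are the finite dimensional modules of the Yangian $Y_\hbar(\g)$, labelled by Drinfel'd polynomials. At positive level there are deformations of the integrable modules of the affine Lie algebra. Iohara \cite{Io} considered the two sides separately. His main result realizes the level $1$ modules in type $A$, and their vertex operators, on boson Fock spaces with $\hbar$ formal.

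The realization of the modules has since been extended in several ways. Guay, Regelskis and Wendlandt \cite{GRW} treated simply laced Kac--Moody algebras and specialized $\hbar$ on a completed Fock space. Jing, Yang and Liu \cite{JYL} treated the other classical types, and higher levels in type $A$ are found in \cite{Ko,HZD}. Kong and Li \cite{KoL} related the Fock modules to quantum vertex algebras, and \cite{BJKY} gives a semi-infinite construction for $\mathfrak{sl}_2$. As far as we know, the structure of these spaces as modules over $Y_\hbar(\g)$ has not been determined. We show that they contain all of its local Weyl modules, which joins the two sides. Throughout, $\hbar$ is any non-zero complex number. Our results are the following.

\medskip
\noindent{\bf 1. Bosonic representations.}
Let $\g$ be simply laced. For a tuple $P=(P_i)$ of monic polynomials, let $W(P)$ be the local Weyl module, the universal finite dimensional highest weight module with Drinfel'd polynomials $P$. In the completed Fock space $\cF^*$ consider the vector
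\[
\ket P=\exp\Big[\sum_{i}\sum_{l>0}\ \sum_{a:\,P_i(a)=0}\frac{a^l}{l}\,a_{i,-l}\Big]e^{\deg P},
\]
where the roots $a$ are counted with multiplicity. We prove that for \emph{every} $P$
\[
Y_\hbar(\g)\ket P\cong W(P),\qquad \dim\Hom_{Y_\hbar(\g)}(W(P),\cF^*)=1 .
\]
The polynomial dual $\cF$ has a filtration in which every global Weyl module occurs exactly once (Theorem \ref{boson}). We also find all inclusions among the submodules $W(P)$. This determines all homomorphisms between Weyl modules, and exhibits the Fock space as the closure of an infinite spin chain (Theorem \ref{order}).

\medskip
\noindent{\bf 2. All types and all levels.}
For any simple $\g$, an integrable highest weight module of level $k\ge1$ has a unique filtered deformation $\cV_k(\lambda)$ over the Yangian (Theorem \ref{flat}). Iohara's modules are dual to those with $\g=\mathfrak{sl}_N$, $k=1$. Our main theorem (Theorem \ref{main}) says that $\cV_k(\lambda)$ is filtered by global Weyl modules, with the level restricted Kostka numbers $K^k_{\lambda\mu}$ as multiplicities. Moreover, for every $P$ of degree $\mu$,
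\[
\dim\Hom_{Y_\hbar(\g)}(W(P),\cV_k(\lambda)^*)=K^k_{\lambda\mu},\qquad
W(P)\hookrightarrow\bigoplus_\lambda(\cV_k(\lambda)^*)^{\oplus K^k_{\lambda\mu}} .
\]
Multiplicities cannot be avoided. If $\g$ is not simply laced, no $Y_\hbar(\g)$-module contains every Weyl module exactly once in the above sense (Theorem \ref{sharp}).

\medskip
Section 2 reviews Yangians and Weyl modules. Section 3 constructs $\cV_k(\lambda)$, and Section 4 proves the main results. Section 5 discusses what is left open. Appendix A proves a lemma on current algebras, and Appendix B checks the operator products.

We close with the work nearest to ours. For the current algebra, that is, for $\hbar=0$, the filtration is due to Kato and Loktev \cite{KL}, after character identities of Cherednik and Feigin \cite{CF}. We use their vanishing theorem, and the results of Fourier--Littelmann \cite{FL} and Naoi \cite{Na} on Demazure modules. The realization of the basic module as a limit of Weyl modules for $\hbar=0$ is also in \cite{FL}. Homomorphisms between Weyl modules of quantum affine algebras of type $A$ were determined by Brito and Chari \cite{BC}. Theorem \ref{order} gives the Yangian analogue in all types $ADE$. The relation defining $\cV_k(\lambda)$ has the form used by Mukhin and Varchenko \cite{MV} for quantized conformal blocks of $\mathfrak{gl}_N$. Expanding currents at infinity, as we do on $\cF$, is in the spirit of Li's modules-at-infinity \cite{Li}.

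\section{Review of Yangians and Weyl modules}

Let $\g$ be a simple Lie algebra with simple roots $\alpha_i$, fundamental weights $\omega_i$, root lattice $\overline Q$ and highest root $\theta$. Normalize the invariant form by $(\theta,\theta)=2$ and set $d_i=(\alpha_i,\alpha_i)/2$. We write $\nu\le\mu$ if $\mu-\nu$ is a sum of simple roots. Let $V(\lambda)$ be the irreducible $\g$-module with highest weight vector $v_\lambda$. Let $e_\gamma,f_\gamma$ be root vectors, $\{I_a\}$ an orthonormal basis of $\g$, and $\Omega=\sum I_a\otimes I_a$.

\subsection{The Yangian}
We recall some facts from \cite{Dr1,Dr2,Le} and \cite[Ch.~12]{CP1}. The Hopf algebra $Y=Y_\hbar(\g)$ is generated by its Hopf subalgebra $U(\g)$ and by elements $J(x)$, linear in $x\in\g$, with
\[
[x,J(y)]=J([x,y]),\qquad \Delta J(x)=J(x)\otimes1+1\otimes J(x)+\hh[x\otimes1,\Omega].
\]
For $c\in\C$ it has a Hopf automorphism $\tau_c$ which fixes $\g$ and sends $J(x)$ to $J(x)+cx$. It is also presented by the Drinfel'd generators $\xi^\pm_{i,r},\kappa_{i,r}$ $(r\ge0)$ and the relations
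\begin{gather*}
[\kappa_{i,r},\kappa_{j,s}]=0,\quad [\kappa_{i,0},\xi^\pm_{j,s}]=\pm(\alpha_i,\alpha_j)\xi^\pm_{j,s},\quad
[\xi^+_{i,r},\xi^-_{j,s}]=\delta_{ij}\kappa_{i,r+s},\\
[y_{i,r+1},\xi^\pm_{j,s}]-[y_{i,r},\xi^\pm_{j,s+1}]=\pm\hh(\alpha_i,\alpha_j)(y_{i,r}\xi^\pm_{j,s}+\xi^\pm_{j,s}y_{i,r})\quad(y=\kappa,\xi^\pm),
\end{gather*}
together with the symmetrized Serre relations. Put $\kappa_i(u)=1+\hbar\sum_r\kappa_{i,r}u^{-r-1}$, and let $Y^0$ be the subalgebra generated by the $\kappa_{i,r}$.

Filter $Y=\bigcup Y_r$ by $\deg\g=0$, $\deg J(x)=1$. Then $\gr Y=U(\g[t])$. The symbols of $J(x),\xi^\pm_{i,r},\kappa_{i,r}$ are $xt,\,x_i^\pm t^r,\,h_it^r$, where $x_i^\pm=\xi_{i,0}^\pm$ and $h_i=\kappa_{i,0}$. A \emph{filtered module} is a $Y$-module $X$ with an increasing exhaustive filtration by finite dimensional subspaces $X_r$, such that $Y_sX_r\subset X_{r+s}$ and $X_r=0$ for $r\ll0$.

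Let $\sigma$ be the anti-involution which exchanges $\xi^+_{i,r}$ with $\xi^-_{i,r}$ and fixes $\kappa_{i,r}$. For a module $X$ over $Y$ or $\gr Y$, we denote by $X^*$ its full linear dual, with the action defined through $\sigma$. Thus $\Hom(X,Z^*)=\Hom(Z,X^*)$.

\begin{lemma}\label{prim}
Every primitive element of $Y$ lies in $\g$.
\end{lemma}
\begin{proof}
This is well known. The symbol of a non-zero primitive element is primitive, so it equals $xt^r$ with $0\neq x\in\g$. The map $\Delta-\Delta^{\rm op}$ lowers the filtration by one and induces on $\g[t]$ Drinfel'd's cobracket
$xt^r\mapsto\hbar[x\otimes1,\Omega](t_1^r-t_2^r)/(t_1-t_2)$.
This vanishes only for $r=0$.
\end{proof}

\subsection{Weyl modules}
Let $\mu=\sum\mu_i\omega_i$ be dominant. The \emph{global Weyl module} $\bW(\mu)$ is generated by $w_\mu$ with the relations
\[
\xi^+_{i,r}w_\mu=0,\qquad \kappa_{i,0}w_\mu=(\mu,\alpha_i)w_\mu,\qquad(\xi^-_{i,0})^{\mu_i+1}w_\mu=0 .
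\]
It is a sum of finite dimensional $\g$-modules, its weights are $\le\mu$, and its $\mu$-weight space is $Y^0w_\mu$. The algebra $Y^0$ acts on it by the endomorphisms $w_\mu\mapsto aw_\mu$. Let $R_\mu$ be the image of $Y^0$ under this action.

Let $P=(P_i)$ be monic polynomials with $\deg P:=\sum(\deg P_i)\omega_i=\mu$. The \emph{local Weyl module} $W(P)$, with generator $w_P$, is the quotient of $\bW(\mu)$ by
\[
\kappa_i(u)w_P=\frac{P_i(u+d_i\hbar/2)}{P_i(u-d_i\hbar/2)}\,w_P .
\]
This differs from the usual convention by a shift of the variable in each $P_i$. By Drinfel'd's theorem, every finite dimensional highest weight module is a quotient of some $W(P)$. The graded $\g[t]$-module $W_0(\mu)$ is generated by a vector of weight $\mu$ and degree $0$, which is killed by $\mathfrak n_+[t]$, $t\h[t]$ and the $(x_i^-)^{\mu_i+1}$.

The next proposition is essentially known (cf.\ \cite{Ta}). The proof follows the specialization argument of \cite{CP2}.

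\begin{prop}\label{weyl}
\begin{enumerate}
\item For the filtration $Y_rw_P$ we have $\gr W(P)\cong W_0(\mu)$. The weight $\mu-\alpha_i$ has multiplicity $\mu_i$.
\item $W(P)$ is irreducible for a Zariski dense set of $P$ of degree $\mu$.
\item $R_\mu$ is the ring of polynomial functions of $P$, and $\bW(\mu)$ is a free $R_\mu$-module of finite rank with fibres $W(P)$.
\end{enumerate}
\end{prop}
\begin{proof}
By the relations, $\gr W(P)$ is a quotient of $W_0(\mu)$. Let $V_i(a)$ be the irreducible module with $P_j=(u-a)^{\delta_{ij}}$. By \cite{GTL} it has the same dimension as the $i$-th fundamental module of the quantum loop algebra. Hence \cite{FL} and \cite[Theorem C]{Na} give
\[
d:=\dim W_0(\mu)=\prod_i(\dim V_i(a))^{\mu_i}.
\]
For irreducible finite dimensional modules $V,V'$, the product $V\otimes\tau_c^*V'$ is irreducible for all but finitely many $c$ \cite{GW}. Irreducibility is an open condition, so $\bigotimes_sV_{i_s}(a_s)$ is irreducible for generic $(a_s)$. Drinfel'd polynomials multiply under tensor products. Comparing dimensions, we obtain (ii).

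Now let $a_s$ be the roots of an arbitrary $P$, with $a_s$ belonging to $P_{i_s}$. Choose $b_s$ such that the $Y[z]$-module $T=\bigotimes_sV_{i_s}(a_s+zb_s)$ is irreducible at $z=1$. The $Y[z]$-submodule $T'$ generated by the top vector is free of rank $d$ over $\C[z]$, and $T'/zT'$ is a quotient of $W(P)$. So $\dim W(P)=d$, and $W(P)$ has the character of the tensor product. This proves (i).

The module $\gr\bW(\mu)$ is a quotient of the global Weyl module of $\g[t]$. The top weight space of the latter is generated as an algebra by the $h_it^r$ with $1\le r\le\mu_i$ \cite{CP2,CFK}. By the graded Nakayama lemma, the whole module is generated over this algebra by $d$ elements. Hence $R_\mu$ is generated by the $\kappa_{i,r}$ with $1\le r\le\mu_i$, and $\bW(\mu)$ is generated by $d$ elements over $R_\mu$.

The eigenvalue of $\kappa_{i,r}$ on $w_P$ is $d_i$ times the $r$-th power sum of the roots of $P_i$, plus a polynomial in lower power sums. These eigenvalues are therefore coordinates on the space of all $P$, which identifies $R_\mu$. Finally, a module over a polynomial ring with $d$ generators and all fibres of dimension $d$ is free.
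\end{proof}

\subsection{Integrable modules}
Fix an integer $k\ge1$. In what follows $\lambda$ is a dominant weight with $(\lambda,\theta)\le k$, and
\[
n=k+1-(\lambda,\theta).
\]
We write the affine Lie algebra $\hat\g$ at level $k$ so that $t\g[t]$ acts by creation operators:
\[
[xt^r,yt^s]=[x,y]t^{r+s}+s\,\delta_{r+s,0}\,(x,y)k .
\]
The space $M_0=U(\g[t])\otimes_{U(\g)}V(\lambda)$ is a $\hat\g$-module in which $\g t^{-1}$ kills $V(\lambda)$. The vector $(e_\theta t)^nv_\lambda$ is killed by $\g t^{-1}$ and generates the maximal proper submodule, already over $\g[t]$ \cite[Cor.~10.4]{Kac}. The quotient is the integrable module $L_k(\lambda)$. Put
\[
K^k_{\lambda\mu}=\dim\Hom_{\g[t]}(L_k(\lambda),W_0(\mu)^*).
\]

\begin{thm}[{\cite[Theorem B]{KL}}]\label{KL}
We have
\[
H^1\big(\g[t],\g;\Hom_\C(L_k(\lambda),W_0(\mu)^*)\big)=0,
\]
and $K^k_{\lambda\mu}$ is the value at $1$ of the level restricted Kostka polynomial.
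\end{thm}

In \cite{KL} this is stated for the dual homology groups. We also need the following lemma, which is proved in Appendix \ref{appA}.

\begin{lemma}\label{span}
\begin{enumerate}
\item For fixed $k,\mu$ and varying $\lambda$, the images of the homogeneous homomorphisms $L_k(\lambda)\to W_0(\mu)^*$ span $W_0(\mu)^*$.
\item For fixed $k,\lambda$ and varying $\mu$, their kernels have zero intersection.
\end{enumerate}
\end{lemma}

\section{The modules $\cV_k(\lambda)$}

\subsection{Definition}
For a $Y$-module $X$, let $Y$ act on $Y\otimes X$ by
\[
y\star(a\otimes m)=\tau_{k\hbar}(y_{(1)})\,a\,S(y_{(3)})\otimes y_{(2)}m,
\]
in Sweedler's notation, where $S$ is the antipode. A \emph{coaction of level $k$} is a comodule structure $\rho:X\to Y\otimes X$ with $\rho(ym)=y\star\rho(m)$. This is the usual way of encoding an action of the quantum double. The idea that the central charge enters as a shift of the spectral parameter comes from \cite{Kh,EK}.

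\begin{defn}
Let $M=Y\otimes_{U(\g)}V(\lambda)$, filtered by $M_r=Y_rV(\lambda)$. Set
\[
\cV_k(\lambda)=M\big/\,Y\,J(e_\theta)^nv_\lambda ,
\]
with the quotient filtration.
\end{defn}

\begin{thm}\label{flat}
\begin{enumerate}
\item $\gr\cV_k(\lambda)\cong L_k(\lambda)$.
\item $\cV_k(\lambda)$ has a coaction of level $k$, and no proper non-zero submodule is stable under it.
\item Every filtered module $X$ with $\gr X\cong L_k(\lambda)$ is isomorphic to $\cV_k(\lambda)$.
\end{enumerate}
\end{thm}

\subsection{The coaction}
For $x\in\g$ we have $x\star(a\otimes m)=[x,a]\otimes m+a\otimes xm$. So there is a unique $Y$-linear map $\rho:M\to Y\otimes M$ with $\rho(v)=1\otimes v$ for $v\in V(\lambda)$. It is counital. It is coassociative, since both iterates send $yv$ to
\[
\tau_{k\hbar}(y_{(1)})S(y_{(5)})\otimes\tau_{k\hbar}(y_{(2)})S(y_{(4)})\otimes y_{(3)}v .
\]
Choose a projection $\pi:Y\to\g$ which commutes with $\operatorname{ad}\g$ and kills $1$. For $y\in\g$ define an operator on $M$ by
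\[
D_y=\hbar^{-1}\big((y,\pi(\,\cdot\,))\otimes{\rm id}\big)\circ\rho .
\]
The map $y\otimes m\mapsto D_ym$ is $\g$-linear.

\begin{lemma}\label{symbol}
$D_yM_r\subset M_{r-1}$, and the induced operator on $\gr M$ is $yt^{-1}$, where $\gr M$ is identified with the $\hat\g$-module $U(\g[t])\otimes_{U(\g)}V(\lambda)$.
\end{lemma}
\begin{proof}
Expand the double coproduct of $J(x)$. In $J(x)\star(1\otimes m)$, the terms whose middle factor is $1$ add up to $k\hbar\,x\otimes m$, by the antipode axiom. Using the invariance of $\Omega$ for the others, we get
\begin{align*}
J(x)\star(1\otimes m)&=1\otimes J(x)m+\hbar\sum_a[x,I_a]\otimes I_am+k\hbar\,x\otimes m,\\
J(x)\star(b\otimes m)&\in b\otimes J(x)m+Y\otimes U(\g)m\qquad(b\in Y).
\end{align*}
Since $M_{r+1}=M_r+J(\g)M_r$, induction on $r$ gives
\[
\rho(m)\in1\otimes m+\g\otimes M_{r-1}+Y\otimes M_{r-2}\qquad(m\in M_r).
\]
This proves the first claim. The same two formulas now give
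\[
D_yJ(x)m\equiv J(x)D_ym+[y,x]m+k(y,x)m\pmod{M_{r-1}}.
\]
Thus the induced operator has the same commutator with $xt$ as $yt^{-1}$ has. Both operators kill $V(\lambda)$, which generates $\gr M$ under $\g t$. So they agree.
\end{proof}

\begin{lemma}\label{singular}
The vector $v'=J(e_\theta)^nv_\lambda$ satisfies $\rho(v')=1\otimes v'$.
\end{lemma}
\begin{proof}
By Lemma \ref{symbol}, $D_{f_\theta}v'\in M_{n-2}$. This vector has weight $\lambda+(n-1)\theta$, while the weights of $M_r$ are $\le\lambda+r\theta$. So it is zero. As $v'$ is a highest weight vector for $\g$, the vector $f_\theta\otimes v'$ generates the $\g$-module $\g\otimes U(\g)v'$. Hence $D_yv'=0$ for all $y$.

Write $\rho(v')=1\otimes v'+\sum_s b_s\otimes m_s$ with linearly independent $m_s$, and let $C$ be the span of the $b_s$. Both $\pi$ and the counit vanish on $C$. Coassociativity gives $\Delta(b)-1\otimes b\in C\otimes Y$ for $b\in C$.

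Filter $Y$ in a second way, by subspaces $Y^{[j]}$, giving $\g$ degree $1$ and $J(\g)$ degree $2$. This filtration is respected by $\Delta$, and $Y^{[0]}=\C$. Therefore $\Delta(b)-b\otimes1\in Y^{[j-1]}\otimes Y$ for $b\in Y^{[j]}$. Suppose $C\ne0$ and take $0\ne b\in C\cap Y^{[j]}$ with $j$ minimal. Then $j\ge1$ and
\[
\Delta(b)-b\otimes1-1\otimes b\in(C\cap Y^{[j-1]})\otimes Y=0 .
\]
By Lemma \ref{prim}, $b\in\g$. So $b=\pi(b)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Let $N=Yv'$. By Lemma \ref{singular}, $\rho(N)\subset Y\otimes N$. So $\rho$ and the $D_y$ descend to $\cV_k(\lambda)$. By Lemma \ref{symbol}, $\gr N$ is stable under $\g[t]$ and $\g t^{-1}$, hence under $\hat\g$. It contains $(e_\theta t)^nv_\lambda$. It is proper, because for $\deg P=\lambda$ the map $M\to W(P)$, $v_\lambda\mapsto w_P$, is non-zero and kills $v'$. Hence $\gr N$ is the maximal proper submodule, which proves (i).

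In the same way, a submodule of $\cV_k(\lambda)$ which is stable under $\rho$ gives a $\hat\g$-submodule of $L_k(\lambda)$. This proves (ii).

In (iii) we have $X_0=V(\lambda)$. The vector $J(e_\theta)^nv_\lambda$ lies in $X_{n-1}$, which has no weight $\lambda+n\theta$, so it vanishes. We get a filtered map $\cV_k(\lambda)\to X$, and it induces an isomorphism of the graded modules.
\end{proof}

\section{Structure over the Yangian}

\subsection{Finite dimensional submodules and the Weyl filtration}
Enumerate the dominant weights as $\mu^1,\mu^2,\dots$, so that $\mu^a\le\mu^b$ implies $a\le b$. Let $\cV^{(j)}$ be the submodule of $\cV_k(\lambda)$ generated by its weight spaces of weights $\mu^a$, $a\ge j$.

\begin{thm}\label{main}
Let $\g$ be any simple Lie algebra, $k\ge1$ and $\hbar\in\C^\times$. Let $P$ be any tuple of monic polynomials, and $\mu=\deg P$.
\begin{enumerate}
\item $\dim\Hom_Y(W(P),\cV_k(\lambda)^*)=K^k_{\lambda\mu}$.
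\item Bases of these spaces define an embedding
\[
W(P)\hookrightarrow\bigoplus_{(\lambda,\theta)\le k}(\cV_k(\lambda)^*)^{\oplus K^k_{\lambda\mu}} .
\]
\item The filtration $\cV_k(\lambda)=\cV^{(1)}\supset\cV^{(2)}\supset\cdots$ has zero intersection, and
\[
\cV^{(j)}/\cV^{(j+1)}\cong\bW(\mu^j)^{\oplus K^k_{\lambda\mu^j}} .
\]
\end{enumerate}
\end{thm}

Write $\cV=\cV_k(\lambda)$ and $Z=W(P)^*$. Filter $Z$ by $Z_{-r}=(Y_{r-1}w_P)^\perp$. By Theorem \ref{flat} and Proposition \ref{weyl}, $\gr\cV=L_k(\lambda)$ and $\gr Z=W_0(\mu)^*$.

\begin{lemma}\label{lift}
Every homogeneous $\g[t]$-homomorphism $\bar\varphi:\gr\cV\to\gr Z$ is the symbol of a $Y$-homomorphism $\cV\to Z$.
\end{lemma}
\begin{proof}
Let $\bar\varphi$ have degree $d$. Both filtrations split over $\g$, so $\bar\varphi$ is the symbol of a $\g$-linear map $\varphi$ of degree $\le d$. Put $c(y)=y\varphi-\varphi y$. Suppose that $c(y)$ has degree $\le d+r-s$ for all $r$ and all $y\in Y_r$. This holds for $s=1$.

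Since $c(yy')=yc(y')+c(y)y'$, the symbols of the $c(y)$ define a homogeneous derivation
\[
\bar c:U(\g[t])\to\Hom_\C(\gr\cV,\gr Z)
\]
which vanishes on $\g$. By Theorem \ref{KL}, $\bar c(y)=y\bar\psi-\bar\psi y$ for a $\g$-linear map $\bar\psi$. We may replace $\bar\psi$ by its homogeneous component of degree $d-s$. Subtracting a $\g$-linear lift of $\bar\psi$ from $\varphi$ raises $s$ by one and keeps the symbol of $\varphi$.

Repeat this step. As $Z_r=0$ for $r\ll0$, only finitely many corrections are non-zero on a given vector. The limit is the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\cV_r=Y_rV(\lambda)$, each non-zero homomorphism $\cV\to Z$ has a finite degree and a non-zero symbol. By Lemma \ref{lift},
\[
\gr\Hom_Y(\cV,Z)=\Hom_{\g[t]}(L_k(\lambda),W_0(\mu)^*),
\]
which proves (i). By Lemmas \ref{span}(i) and \ref{lift}, the sum $Z'$ of the images of all homomorphisms $\cV_k(\lambda)\to Z$ satisfies $\gr Z'=\gr Z$. So $Z'=Z$, and (ii) follows by duality.

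We turn to (iii). By Lemmas \ref{span}(ii) and \ref{lift}, each non-zero vector of $\cV$ has non-zero image in some $W(P)^*$. If $\deg P=\mu^j$, every homomorphism $\cV\to W(P)^*$ kills $\cV^{(j+1)}$, by weights. Hence the intersection is zero.

Fix $j$ and put $\mu=\mu^j$, $K=K^k_{\lambda\mu}$ and $X=\cV/\cV^{(j+1)}$. The module $X$ has finitely many weights, and none of them is $>\mu$. Every vector of its $\mu$-weight space $B$ therefore satisfies the relations of $w_\mu$. Thus $Y^0$ acts on $B$ through $R_\mu$, and we have a surjection
\[
\Theta:\bW(\mu)\otimes_{R_\mu}B\longrightarrow YB=\cV^{(j)}/\cV^{(j+1)} .
\]
It remains to show that $B$ is free of rank $K$ and that $\Theta$ is injective.

For the same reason, every vector of weight $\mu$ in $X^*$ satisfies the relations of $w_\mu$. Hence, for $\deg P=\mu$,
\begin{equation}\label{fibre}
\Hom_Y(\cV,W(P)^*)=\Hom_Y(W(P),X^*)=(B_P)^*,
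\end{equation}
where $B_P$ is the fibre of $B$ at $P$. By (i), all fibres have dimension $K$.

Apply this argument to the quotient $\gr X$ of $L_k(\lambda)$. Each homogeneous functional on $\gr B/t\h[t]\gr B$ gives a homomorphism $L_k(\lambda)\to W_0(\mu)^*$, and is determined by it. So this space has dimension at most $K$. By the graded Nakayama lemma, $\gr B$ is generated by $K$ elements over $U(\h[t])$. Then $B$ is generated by $K$ elements over $R_\mu$, and so it is free of rank $K$.

Finally let $x\in\ker\Theta$, and let $W(P)$ be irreducible. Then there is an isomorphism $\iota:W(P)\to W(P)^*$ with $\iota(w_P)(w_P)=1$. Let $\varphi:X\to W(P)^*$ correspond to $\ell\in(B_P)^*$ under \eqref{fibre}. Evaluating on $w_\mu\otimes B$, we see that $\varphi\Theta$ is the composite
\[
\bW(\mu)\otimes_{R_\mu}B\longrightarrow W(P)\otimes B_P\xrightarrow{\ \iota\otimes\ell\ }W(P)^* .
\]
As $\ell$ is arbitrary, $x$ vanishes in the fibre $W(P)\otimes B_P$. By Proposition \ref{weyl}, $x$ is an element of a free $R_\mu$-module which vanishes on a dense set. So $x=0$.
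\end{proof}

\subsection{The level $1$ Fock modules}
In this subsection $\g$ is simply laced and $k=1$. The weights $\lambda$ then represent the classes of the weight lattice modulo $\overline Q$. Choose signs $o_i=\pm1$ with $o_i=-o_j$ for adjacent nodes.

For a weight $\beta$ put $\beta_i=(\beta,\alpha_i)$. Let $\cG_\beta$ be the set of tuples $m=(m_i(u))$ of series
\[
m_i(u)=u^{\beta_i}\exp\Big[-\sum_{l>0}\frac{p_{i,l}}{l}u^{-l}\Big]\in u^{\beta_i}\big(1+u^{-1}\C[[u^{-1}]]\big).
\]
The union of the $\cG_\beta$ is a group, and it contains all tuples $P$. Define $A_{j,z}\in\cG_{\alpha_j}$ by
\[
(A_{j,z})_i=\begin{cases}(u-z-\hh)(u-z+\hh)&i=j,\\ (u-z)^{-1}&(\alpha_i,\alpha_j)=-1,\\ 1&(\alpha_i,\alpha_j)=0.\end{cases}
\]
Let $F_\beta=\C[p_{i,l}]$ be the ring of polynomial functions on $\cG_\beta$, and set
\[
\cF_\lambda=\bigoplus_{\beta\in\lambda+\overline Q}F_\beta,\qquad\cF=\bigoplus_\lambda\cF_\lambda .
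\]
Let $\ket m\in\cF^*$ be evaluation at $m$. For $m\in\cG_\beta$ put
\begin{equation}\label{fock}
\begin{split}
E_i^\pm(z)\ket m&=o_i^{\beta_i}\,m_i(z\pm\hh)^{\pm1}\,\ket{mA_{i,z}^{\pm1}},\\
\kappa_i(u)\ket m&=\frac{m_i(u+\hbar/2)}{m_i(u-\hbar/2)}\,\ket m ,
\end{split}
\end{equation}
expanded at infinity. For $f\in\cF$, the function $f(mA_{i,z}^{\pm1})$ is a polynomial in $z$ and the $p_{j,l}$. So the coefficients of \eqref{fock} are transposes of well defined operators on $\cF$, and they act on all of $\cF^*$.

\begin{prop}[\cite{Io,GRW}]\label{action}
Let $\xi^\pm_{i,r}$ act as the coefficient of $z^{-r-1}$ in $E_i^\pm(z)$. Then \eqref{fock} defines an action of $Y$ on $\cF_\lambda^*$, dual to an action on $\cF_\lambda$.
\end{prop}

A proof is given in Appendix \ref{appB}. To compare with \cite{Io}, take bosons with $[a_{i,l},a_{j,l'}]=l\delta_{ij}\delta_{l+l',0}$. Identify $\cF_\lambda^*$ with the completed Fock space $\prod_\beta\C[[a_{i,-l}]]e^\beta$ by
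\[
\ket m=\exp\Big[\sum_{i,\,l>0}\frac{p_{i,l}}{l}a_{i,-l}\Big]e^\beta .
\]
For $\g=\mathfrak{sl}_N$ and $o_i=(-1)^{i-1}$, the currents $E_i^+(z)$, $E_i^-(z)$, $\kappa_i(u)$ are exactly the currents $E_i(z+\frac\hbar4)$, $F_i(z-\frac\hbar4)$, $H_i^+(u)$ of \cite[\S4.2]{Io}.

\begin{thm}\label{boson}
\begin{enumerate}
\item $\cF_\lambda\cong\cV_1(\lambda)$.
\item For every $P$, the space $\Hom_Y(W(P),\cF^*)$ is spanned by the map $w_P\mapsto\ket P$, and this map is injective.
\item $\cF_\lambda$ has a descending filtration with zero intersection whose quotients are the modules $\bW(\mu)$, one for each dominant $\mu\in\lambda+\overline Q$.
\end{enumerate}
\end{thm}
\begin{proof}
Give $p_{i,l}$ degree $l$, and give $1\in F_\beta$ degree $\frac12((\beta,\beta)-(\lambda,\lambda))$. The operators $\xi^\pm_{i,r},\kappa_{i,r}$ on $\cF_\lambda$ depend polynomially on $\hbar$. They are homogeneous of degree $r$ if $\hbar$ is given degree $1$. So $\cF_\lambda$ is a filtered module, and $\gr\cF_\lambda$ is obtained by putting $\hbar=0$ in these operators.

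At $\hbar=0$ the $E_i^\pm(z)$ are the Frenkel--Kac vertex operators \cite{FK}, for the oscillators
\[
\alpha_i(l)=a_{i,l},\qquad \alpha_i(-l)=\sum_j(\alpha_i,\alpha_j)a_{j,-l}\qquad(l>0).
\]
Hence $\gr\cF_\lambda\cong L_1(\lambda)$, and (i) follows from Theorem \ref{flat}(iii).

On $F_\beta$, the generator $\kappa_{i,0}$ acts as $\beta_i$. For $r\ge1$, $\kappa_{i,r}$ is multiplication by $p_{i,r}$ plus a polynomial in the $p_{i,l}$ with $l<r$. Thus $Y^0$ maps onto $F_\beta$. It follows that the eigenvectors of $Y^0$ in $\cF^*$ are the multiples of the $\ket m$, and that different $m$ have different eigenvalues. A homomorphism must therefore send $w_P$ to a multiple of $\ket P$.

By Theorem \ref{main}(ii), a non-zero homomorphism exists and is injective. This proves (ii). By Theorem \ref{main}(i), $K^1_{\lambda\mu}$ is then $1$ for $\mu\in\lambda+\overline Q$ and $0$ otherwise. So (iii) follows from Theorem \ref{main}(iii).
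\end{proof}

From now on we identify $W(P)$ with $Y\ket P$. Write $P'\preceq P$ if $P/P'$ is a product of elements $A_{i,a}$ with $a\in\C$.

\begin{thm}\label{order}
\begin{enumerate}
\item $W(P')\subset W(P)$ if and only if $P'\preceq P$. In this case $\Hom_Y(W(P'),W(P))$ is spanned by the inclusion. Otherwise it is zero.
\item Every non-zero submodule of $\cF_\lambda$ contains $F_\beta$ for all but finitely many $\beta\in\lambda+\overline Q$.
\item Let $P^1\prec P^2\prec\cdots$ be an infinite chain with degrees in $\lambda+\overline Q$. Then $\bigcup_sW(P^s)$ is dense in $\cF^*_\lambda$, that is, its annihilator in $\cF_\lambda$ is zero.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Theorem \ref{boson}(ii), it suffices to show that $\ket{P'}\in Y\ket P$ if and only if $P'\preceq P$.

Suppose $m$ consists of rational functions and $m_i(a-\hh)=0$. Choose a polynomial $q=\sum q_rz^r$ such that $q(z)/m_i(z-\hh)$ has a simple pole at $a$ and no other finite pole. By \eqref{fock} and the residue theorem, $\sum q_r\xi^-_{i,r}\ket m$ is a non-zero multiple of $\ket{mA_{i,a}^{-1}}$.

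Now let $P=P'\prod_sA_{i_s,a_s}$, numbered so that $\operatorname{Re}(a_s/\hbar)$ is non-decreasing. The $i_s$-th component of $P'\prod_{s'\ge s}A_{i_{s'},a_{s'}}$ vanishes at $a_s-\hh$, since its denominator can vanish only at the points $a_{s'}$ with $s'\ge s$. So we can remove the factors one at a time, and $\ket{P'}\in Y\ket P$.

Conversely let $\ket{P'}\in Y\ket P$, and write $\deg P-\deg P'=\alpha_{i_1}+\dots+\alpha_{i_b}$. Consider the ring homomorphism
\[
\phi:F_{\deg P'}\to\C[z_1,\dots,z_b],\qquad f\mapsto f\Big(P\prod_sA_{i_s,z_s}^{-1}\Big).
\]
The vector $\ket{P'}$ is a combination of monomials in the $\xi^-_{i,r}$ applied to $\ket P$. By \eqref{fock} it kills $\ker\phi$.

Put $q_{j,l}=\sum_{s:\,i_s=j}z_s^l$. Then $\phi(p_{i,l})$ equals $-\sum_j(\alpha_i,\alpha_j)q_{j,l}$, up to a constant and a combination of the $q_{j,l'}$ with $l'<l$. The Cartan matrix is invertible, so the image of $\phi$ contains all $q_{j,l}$. Hence $\C[z_1,\dots,z_b]$ is integral over this image. The character $\phi(f)\mapsto f(P')$ therefore extends to evaluation at a point $(a_s)$. This means that $P'=P\prod_sA_{i_s,a_s}^{-1}$.

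(ii) Let $N\ne0$ be a submodule. The annihilator $U'$ of $\gr N$ is a proper $\g[t]$-submodule of the Frenkel--Kac module $\bigoplus_\beta\C[a_{i,-l}]e^\beta$. If $\beta$ is not a weight of $U'$, then $N\supset F_\beta$. If $\beta$ is a weight of $U'$, then applying the operators $a_{i,l}=h_it^l$ shows that $e^\beta\in U'$.

The Demazure modules $U(\g[t])e^\nu$, with $\nu$ dominant, increase with $\nu$ and exhaust the Frenkel--Kac module. For fixed $\nu$, all but finitely many dominant $\beta\in\nu+\overline Q$ satisfy $\beta\ge\nu$, because the inverse Cartan matrix has positive entries. Since $U'$ is proper, it has finitely many dominant weights, and so finitely many weights.

(iii) The annihilator is a submodule which contains none of the spaces $F_{\deg P^s}$. By (ii) it is zero.
\end{proof}

\begin{ex}
Let $\g=\mathfrak{sl}_2$ and $P^s=(u^2-\hbar^2/4)^s$. The module $W(P^s)$ is an ordered tensor product of $2s$ two dimensional modules \cite{Ta}, the state space of an inhomogeneous XXX chain. These spaces are nested, and their union is dense in the completed vacuum Fock module.
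\end{ex}

\subsection{The non simply laced case}

\begin{thm}\label{sharp}
The following conditions are equivalent.
\begin{enumerate}
\item There is a $Y$-module $X$ such that, for every $P$, the space $\Hom_Y(W(P),X)$ is spanned by one injective map.
\item $\g$ is simply laced.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{boson} shows that (ii) implies (i). If (i) holds, then every non-zero homomorphism $W(P')\to W(P)$ is injective, as we see by composing it with $W(P)\hookrightarrow X$. Assume that $\g$ is not simply laced. We construct a non-zero homomorphism with a kernel.

Take adjacent simple roots, $\alpha_i$ long and $\alpha_j$ short. Let $P_i=u^2-\hbar^2/4$ and let the other components of $P$ be $1$. Then $\kappa_{i,r}w_P=2\hbar^rw_P$. Put $\mu'=2\omega_i-\alpha_i$. By Proposition \ref{weyl}(i), the $\mu'$-weight space of $W(P)$ has the basis $\xi^-_{i,0}w_P$, $\xi^-_{i,1}w_P$. The vectors in it which are killed by all $\xi^+_{l,r}$ form the line spanned by $(\xi^-_{i,1}-\hbar\xi^-_{i,0})w_P$. This line is stable under $Y^0$. So we obtain a non-zero homomorphism $\varphi:W(P')\to W(P)$ for some $P'$ of degree $\mu'$.

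The generator $w$ of $W_0(2\omega_i)$ is killed by all $x_j^-t^r$. Hence
\[
(x_j^-t^r)(x_i^-t^s)w=([x_j^-,x_i^-]t^{r+s})w=x_j^-(x_i^-t^{r+s})w .
\]
Therefore the $(\mu'-\alpha_j)$-weight space of $W(P)$ lies in the image of $x_j^-$. By $\mathfrak{sl}_2$ theory, $x_j^+$ is injective on it.

In $W(P')$ the same weight has multiplicity $\mu'_j\in\{2,3\}$, while $\mu'$ has multiplicity $1$. So $x_j^+$ kills a non-zero vector of weight $\mu'-\alpha_j$ in $W(P')$. This vector lies in $\ker\varphi$.
\end{proof}

\section{Discussion}

We have seen that the modules of any fixed positive integral level contain all local Weyl modules. In particular, every irreducible finite dimensional $Y$-module is a subquotient of their sum. In the bosonic case the embedding is explicit: the boson $a_{i,l}$ acts on $\ket P$ as the $l$-th power sum of the roots of $P_i$.

Three things are not done here. First, for general $\g$ and $k$ we use the double only through the coaction $\rho$, and we do not express $\rho$ in terms of the negative Drinfel'd currents. None of our statements needs this, since by Theorem \ref{flat}(iii) they apply to any filtered deformation of $L_k(\lambda)$. Second, we do not decide which irreducible modules embed in $\cV_k(\lambda)^*$ for general $k$. Third, Fock modules also exist for simply laced Kac--Moody algebras \cite{GRW}, and one may ask whether Theorem \ref{boson}(ii) holds for them. Our proof uses results which are special to finite type.

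\appendix
\section{Demazure modules}\label{appA}

We prove Lemma \ref{span}. The graded dual $U_k(\lambda)\subset L_k(\lambda)^*$ is the integrable module of highest weight $\lambda+k\Lambda_0$ in its usual position, where $t\g[t]$ kills the highest weight vector. It is the union of its $\g$-stable Demazure modules $D=U(\g[t])v$. Here $v$ is an extremal vector whose $\h$-weight $\nu$ is dominant. By \cite[Prop.~3.6]{Na}, the defining relations of $D$, apart from the weight of $v$, are
\begin{equation}\label{dem}
\mathfrak n_+[t]v=0,\qquad t\h[t]v=0,\qquad(f_\gamma t^s)^{\max(0,c)+1}v=0,
\end{equation}
for $\gamma>0$ and $s\ge0$, where $c=2((\nu,\gamma)-ks)/(\gamma,\gamma)$. So $D$ is a quotient of $W_0(\nu)$, up to a shift of degree. Dualizing gives Lemma \ref{span}(ii).

The next argument compares lengths of weights, an idea taken from van der Kallen \cite{vdK}.

\begin{lemma}\label{split}
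Let $U$ and $D$ be degree shifts of $U_1(\lambda)$ and of any $\g$-stable Demazure module of level $1$, respectively. Every extension $0\to U\to E\to D\to0$ of graded $\g[t]$-modules splits.
\end{lemma}
\begin{proof}
The graded pieces of $E$ are finite dimensional, so $\g$ acts semisimply. Say that a vector of weight $\beta$ and degree $r$ has norm $(\beta,\beta)+2r$. Let $a$ be the norm of the highest weight vector of $U$, and let $b$ be the norm of the generator $v$ of $D$. By \cite[Prop.~11.4]{Kac}, all norms in $U$ are $\le a$, and all norms in $D$ are $\le b$.

Suppose $b\ge a$. Lift $v$ to a homogeneous weight vector of $E$. The left-hand sides of \eqref{dem}, applied to the lift, lie in $U$. For the first two kinds of relation their norms clearly exceed $b$. For the third, with $j=\max(0,c)+1$, the norm is $b+j(j-c)(\gamma,\gamma)>b$. So they all vanish, and the extension splits.

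Suppose $b<a$. Take graded duals, and give dual weight spaces the same norm. We get an extension of a shift of $L_1(\lambda)$ by $D^*$. Lift $v_\lambda$ to a homogeneous highest weight vector $\tilde v$ for $\g$. Then $(e_\theta t)^n\tilde v$ lies in $D^*$ and has norm
\[
a+2n\big((\lambda,\theta)+n-1\big)=a+2n>b .
\]
So it vanishes, and again the extension splits.
\end{proof}

By \cite{FL} and \cite[Theorem A]{Na}, $W_0(\mu)$ has a finite graded filtration $0=W^0\subset W^1\subset\cdots$ whose quotients are Demazure modules of level $1$. By Lemma \ref{split}, graded extensions of $W_0(\mu)/W^j$ by any $U$ split. Hence each map $W^j\to W^j/W^{j-1}\hookrightarrow U$ extends to $W_0(\mu)$. The extended maps have no common kernel. Dualizing gives Lemma \ref{span}(i) for $k=1$.

For $k>1$, the trivial $\g[t]$-module is a quotient of $L_{k-1}(0)$. So $L_1(\lambda')$ is a quotient of $L_1(\lambda')\otimes L_{k-1}(0)$. The latter is a direct sum of shifts of modules $L_k(\lambda)$, and the general case follows. \qed

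\section{Operator products}\label{appB}

We verify Proposition \ref{action}. It suffices to check the relations on the vectors $\ket m$, paired with an arbitrary $f\in\cF$. Let $\epsilon,\eta=\pm1$ and $b=\hh(\alpha_i,\alpha_j)$. The $\kappa_i(u)$ commute, and the definition of $A_{j,z}$ gives
\[
(u-z-\epsilon b)\kappa_i(u)E_j^\epsilon(z)=(u-z+\epsilon b)E_j^\epsilon(z)\kappa_i(u).
\]
For $m\in\cG_\beta$ we have $E_i^\epsilon(z)E_j^\eta(w)\ket m=c_{ij}^{\epsilon\eta}(z-w)\,\cN(z,w)$, where
\begin{gather*}
\cN(z,w)=o_i^{\beta_i}o_j^{\beta_j}\,m_i(z+\epsilon\hh)^\epsilon\,m_j(w+\eta\hh)^\eta\,\ket{mA_{i,z}^\epsilon A_{j,w}^\eta},\\
c_{ij}^{\epsilon\eta}(x)=\begin{cases}(x(x+\epsilon\hbar))^{\epsilon\eta}&i=j,\\ o_i\,(x+\epsilon\hh)^{-\epsilon\eta}&(\alpha_i,\alpha_j)=-1,\\ 1&(\alpha_i,\alpha_j)=0.\end{cases}
\end{gather*}
Here $c^{\epsilon\eta}_{ij}(z-w)$ is expanded in $z^{-1}$. A product of three currents has one such factor for each pair. The series $\cN$ does not depend on the order of the currents. After pairing with $f$, its powers of each variable are bounded above, so all products below are defined.

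These formulas give
\[
(z-w-\epsilon b)E_i^\epsilon(z)E_j^\epsilon(w)=(z-w+\epsilon b)E_j^\epsilon(w)E_i^\epsilon(z).
\]
They also show that $[E_i^+(z),E_j^-(w)]=0$ for $i\ne j$, and that currents at orthogonal nodes commute. With $\delta(z,w)=\sum_{l\in\Z}z^{-l-1}w^l$ we get
\[
[E_i^+(z),E_i^-(w)]\ket m=\frac1\hbar\Big\{\delta(z,w)\kappa_i(z)\ket m-\delta(z+\hbar,w)\ket{mA_{i,z}A_{i,z+\hbar}^{-1}}\Big\}.
\]
For $s\ge0$, the coefficient of $w^{-s-1}$ in the second term is polynomial in $z$. Hence $[\xi^+_{i,r},\xi^-_{i,s}]=\kappa_{i,r+s}$.

Finally let $i,j$ be adjacent. Put $h=\epsilon\hbar/2$ and $x=z_1-z_2$. Expand $R_s=(z_s-w+h)^{-1}$ in $z_s^{-1}$, and $L_s=(w-z_s+h)^{-1}$ in $w^{-1}$. The symmetrization of $[E_i^\epsilon(z_1),[E_i^\epsilon(z_2),E_j^\epsilon(w)]]\ket m$ equals $2x\,\cN(z_1,z_2,w)$ times
\begin{multline*}
xR_1R_2+xL_1L_2+(x+2h)R_1L_2+(x-2h)R_2L_1\\
=(R_2-R_1)+(L_1-L_2)+(R_1+L_2)-(R_2+L_1)=0 .
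\end{multline*}
This is the Serre relation. \qed

\end{document}
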